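\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\title{\textbf{Typical Ranks of Real Ternary \\ Quartics and Quintics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} \noindent
We determine all real Waring ranks that occur on open sets of ternary forms of
degree four and five. They are $6,7$ for quartics and $7,8,9$ for quintics.
The first result solves a problem of Bernardi, Blekherman and Ottaviani.
The upper bounds combine apolarity with Klein's formula for real bitangents
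and with Maxwell's theorem on multipoles. Quintics of rank nine are
obtained by perturbing a spherical harmonic.
\end{abstract}

\section{Introduction}

The {\em real rank} of a form $f \in \RR[x,y,z]$ of degree $d$ is the least
number $r$ such that
\begin{equation}
\label{eq:waring}
f \,\,=\,\, \lambda_1 \ell_1^d + \lambda_2 \ell_2^d + \cdots + \lambda_r \ell_r^d
\end{equation}
for real scalars $\lambda_i$ and real linear forms $\ell_i$. A rank is {\em typical}
if it is attained on a non-empty Euclidean open set of forms. Over $\CC$ there is
only one such number, the generic rank. It equals $6$ for $d=4$ and $7$ for $d=5$,
as part of the Alexander--Hirschowitz Theorem \cite{AH}. Over $\RR$,
the generic rank is the smallest typical rank \cite{BT}, and the typical ranks
form an interval of integers \cite{BBO}. The difficulty is to find the upper end
of that interval.

For binary forms of degree $d$, the upper end is $d$. This was proved,
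together with the typicality of all intermediate ranks, in work of
Comon and Ottaviani \cite{CO} and Blekherman \cite{Ble}.
Ternary quadrics have the single typical rank $3$. Ternary cubics have the single
typical rank $4$, by a construction of De Paolis that is revisited in
\cite{Ban, MMSV}.

The next two degrees were studied by Bernardi, Blekherman and Ottaviani.
They prove in \cite[Theorem 1.2]{BBO} that $6$ and $7$ are typical for quartics,
that $7$ and $8$ are typical for quintics, and that the largest typical rank
$\tau(d)$ satisfies
$$ 7 \,\leq\, \tau(4) \,\leq\, 8 \qquad \hbox{and} \qquad 8 \,\leq\, \tau(5) \,\leq\, 13. $$
They pose the classification for quartics as an open problem.
Micha{\l}ek, Moon, Sturmfels and Ventura \cite[Problem 1.2]{MMSV} ask for the typical
ranks of ternary forms in all degrees $d \geq 4$. We know of no improvement
on the bounds above. Our main result closes both gaps.

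\begin{theorem} \label{thm:main}
The typical ranks of real ternary quartics are $6$ and $7$.
The typical ranks of real ternary quintics are $7$, $8$ and $9$.
\end{theorem}

The article is structured as follows. Section 2 fixes notation and reduces
Theorem~\ref{thm:main} to three statements about limits of sums of powers.

Section 3 treats quartics. Theorem \ref{thm:quartic} says that every real quartic is a limit of
forms of rank at most seven. As in \cite{BBO}, we start from a polar cubic, and we use
De Paolis' idea of a line that meets its Hessian in three real points.
We need such a line through the pole itself. Its existence follows from
Proposition \ref{prop:hessian}, which rules out quartics whose Hessian matrix is
everywhere invertible and indefinite. Corollary \ref{cor:hyperbolic} confirms
an expectation in \cite{BBO} about hyperbolic quartics.

In Section 4 we prove the upper bound for quintics. Decomposing a form along an apolar
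arrangement of lines is a technique that De Paris \cite{DeP} used over $\CC$.
We show that every real quintic is apolar to a product of three {\em real} lines.

Section 5 gives the matching lower bound. Theorem \ref{thm:nine} exhibits explicit
quintics that cannot be approximated by forms of real rank at most eight.

\section{Apolarity and Real Border Rank}

Let $S = \RR[x,y,z]$ and $T = \RR[u,v,w]$, with graded pieces $S_d$ and $T_d$.
The ring $T$ acts on $S$ by differentiation, with
$u = \partial/\partial x$, $v = \partial/\partial y$ and $w = \partial/\partial z$.
We write $g \circ f$ for this action, and we call $g$ {\em apolar} to $f$ if $g \circ f = 0$.
For $p \in \RR^3$, the derivative in direction $p$ is denoted $\partial_p \in T_1$.
A linear form $\ell = ax+by+cz$ is identified with the point $(a,b,c)$, at which
elements of $T$ can be evaluated. For $g \in T_e$ and $e \leq d$ we have
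\begin{equation}
\label{eq:apolar}
g \circ \ell^d \,\,=\,\, \frac{d!}{(d-e)!} \cdot g(\ell) \cdot \ell^{d-e}.
\end{equation}
Thus a form $g$ that vanishes at the points $\ell_1,\ldots,\ell_r$ is apolar to the sum (\ref{eq:waring}).

Let $\Sigma_{d,r} \subset S_d$ be the Euclidean closure of the set of forms of real rank at most $r$.
Its elements are the forms of {\em real border rank} at most $r$.
These sets are invariant under ${\rm GL}_3(\RR)$, and they satisfy
$\Sigma_{d,r} + \Sigma_{d,s} \subset \Sigma_{d,r+s}$. For all $\ell,m \in S_1$,
\begin{equation}
\label{eq:tangent}
\ell^{d-1} m \,\,=\,\, \lim_{\epsilon \to 0} \frac{(\ell+\epsilon m)^d - \ell^d}{d \epsilon}
\,\,\in\,\, \Sigma_{d,2}.
\end{equation}
Since $\Sigma_{d,r}$ is closed, we are free to perturb a form when proving that it lies in $\Sigma_{d,r}$.

\begin{lemma} \label{lem:typical}
The largest typical rank $\tau(d)$ is the least $r$ such that $\Sigma_{d,r} = S_d$.
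\end{lemma}

\begin{proof}
Let $r$ be this least integer. Forms of rank at most $r$ are dense, so no larger rank is typical.
The open set $S_d \setminus \Sigma_{d,r-1}$ is non-empty, and the forms of rank exactly $r$
are dense in it. These forms constitute a semialgebraic set, which therefore has non-empty interior.
\end{proof}

By Lemma \ref{lem:typical} and the results of \cite{BBO} quoted in the Introduction,
Theorem \ref{thm:main} follows from
$$ \Sigma_{4,7} \,=\, S_4, \qquad \Sigma_{5,9} \,=\, S_5, \qquad \Sigma_{5,8} \,\neq\, S_5. $$
These are Theorems \ref{thm:quartic}, \ref{thm:quintic} and \ref{thm:nine} below.

\section{Polar Conics of Quartics}

Fix a quartic $f \in S_4$, and let $H_f(p)$ be its Hessian matrix at $p \in \RR^3$.
The function
$$ B(p,p') \,\,=\,\, (p')^t\, H_f(p)\, p' \,\,=\,\, \partial_p^2 \partial_{p'}^2 \circ f \,/\, 2 $$
is symmetric in $p$ and $p'$. In particular, $H_f(p)$ is the symmetric matrix of the
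{\em polar conic} $\partial_p^2 \circ f$. Our goal in this section is the following bound.

\begin{theorem} \label{thm:quartic}
Every real ternary quartic has real border rank at most $7$.
\end{theorem}

The proof has an algebraic ingredient and a topological ingredient. We begin with the former.

\begin{proposition} \label{prop:diagonal}
Suppose that $p,p' \in \RR^3$ are linearly independent, and that the quadrics
$\partial_p^2 \circ f$ and $\partial_p \partial_{p'} \circ f$ are simultaneously
diagonalizable over $\RR$. Then $f \in \Sigma_{4,7}$.
\end{proposition}

\begin{proof}
Choose coordinates such that $\partial_p = w$ and $\partial_{p'} = v$.
There is a basis of $S_1$, consisting of forms $\ell_i = a_i x + b_i y + c_i z$, with
$$ w^2 \circ f \,=\, \sum_{i=1}^3 \alpha_i \ell_i^2
\qquad \hbox{and} \qquad
vw \circ f \,=\, \sum_{i=1}^3 \beta_i \ell_i^2 . $$
We apply $v$ to the first equation and $w$ to the second. This yields
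\begin{equation}
\label{eq:compatible}
\alpha_i b_i \,=\, \beta_i c_i \qquad \hbox{for} \,\,\, i = 1,2,3.
\end{equation}

We claim that $c_1c_2c_3 \neq 0$ may be assumed. The linear map $f \mapsto (w^2 \circ f, \,vw \circ f)$
is onto the space of pairs of quadrics $(A,A')$ with $v \circ A = w \circ A'$. Indeed, such a pair
integrates to a cubic $C$ with $w \circ C = A$ and $v \circ C = A'$, and $C$ integrates to
a quartic. Surjective linear maps are open. Hence any small perturbation
of the $\alpha_i,\beta_i,\ell_i$ that preserves (\ref{eq:compatible}) is induced by a small perturbation of $f$.
Equation (\ref{eq:compatible}) says that a real $2 \times 2$ matrix has rank at most one.
Among such matrices, those without zero entries are dense. The claim follows.

Now consider
$$ f' \,\,=\,\, f \,-\, \sum_{i=1}^3 \frac{\alpha_i}{12 c_i^2} \,\ell_i^4 . $$
By (\ref{eq:apolar}) and (\ref{eq:compatible}), both $w^2$ and $vw$ are apolar to $f'$.
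Thus $w \circ f'$ is a multiple of $x^3$, and
$$ f' \,\,=\,\, x^3 m \,+\, 6 \gamma\, x^2y^2 \,+\, 4 \delta\, xy^3 \,+\, \eta \,y^4 $$
for some $m \in S_1$ and $\gamma,\delta,\eta \in \RR$. If $\gamma \delta \neq 0$ then
$$ f' \,-\, \frac{1}{\gamma \delta^2} (\gamma x + \delta y)^4 \,\,=\,\, x^3 m' + \eta' y^4 $$
for some $m' \in S_1$ and $\eta' \in \RR$. So $f' \in \Sigma_{4,4}$ by (\ref{eq:tangent}).
By continuity, this also holds when $\gamma \delta = 0$. We conclude that $f \in \Sigma_{4,7}$.
\end{proof}

The topological ingredient is a constraint on the signatures of polar conics.

\begin{proposition} \label{prop:hessian}
For every real ternary quartic $f$ there exists a point $p \in \RR^3 \setminus \{0\}$
such that the matrix $H_f(p)$ is singular or definite.
\end{proposition}

We postpone its proof, and we first derive the theorem.

\begin{proof}[Proof of Theorem \ref{thm:quartic}]
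Let $p$ be as in Proposition \ref{prop:hessian}. A definite quadric
can be diagonalized simultaneously with any other quadric. So, if $H_f(p)$ is definite,
then Proposition \ref{prop:diagonal} applies with any $p'$ that is independent of $p$.

Suppose that $H_f(p)$ is singular, and choose coordinates with $\partial_p = w$.
Consider the polar cubic $C = w \circ f$ and its Hessian curve
$$ D \,\,=\,\, \bigl\{\, p' \in \PP^2_\CC \,\,:\,\, \hbox{the quadric $\,\partial_{p'} \circ C\,$ is singular} \,\bigr\}. $$
The point $p$ lies on $D$. We can write $w \circ C = \pm \ell_1^2 \pm \ell_2^2$ with $\ell_1,\ell_2 \in S_1$.
Fix the two signs. Then $f$ is a polynomial function of the free parameters
$\ell_1$, $\ell_2$, $C(x,y,0)$ and $f(x,y,0)$. Complex values of these parameters produce
every cubic $C$ whose Hessian vanishes at $p$. A general cubic has a smooth Hessian curve,
and a change of coordinates moves any point of that curve to $p$. Hence smoothness of $D$ is a non-empty
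Zariski open condition on our parameters. After a small real perturbation, we may assume that it holds.

Now $D$ is a smooth real cubic through $p$. It has infinitely many real points, and only finitely
many of its tangent lines pass through $p$. Pick a real point $p' \in D \setminus \{p\}$ such that the line
through $p$ and $p'$ is not tangent to $D$. This line meets $D$ in three distinct points, all of which are real.
Thus the determinant of the pencil spanned by $\partial_p \circ C$ and $\partial_{p'} \circ C$ has three
distinct real roots. Let $M,N$ be symmetric matrices that span this pencil, with $M$ invertible.
Then $M^{-1}N$ has three distinct real eigenvalues. Its eigenvectors are pairwise orthogonal
for both $M$ and $N$, so they diagonalize the pencil. Proposition \ref{prop:diagonal} gives $f \in \Sigma_{4,7}$.
\end{proof}

\begin{example} \rm
The bound $\tau(4) \leq 8$ in \cite{BBO} is obtained by adding the real rank of a polar cubic to that
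of a binary quartic. It drops to $7$ when some real polar cubic has rank three.
It is shown in \cite[\S 4]{BBO} that no such polar exists for
$$ f \,\,=\,\, x^4+y^4+z^4 - 5(x^2y^2+x^2z^2+y^2z^2), $$
or for any quartic near $f$. However, ${\rm det}\, H_f(0,0,1) = 1200$ and ${\rm det}\, H_f(1,1,1) = -6912$.
So $f$ and its neighbors have a singular real polar conic, and the second case of our proof applies.
\hfill $\diamondsuit$
\end{example}

For Proposition \ref{prop:hessian} we need {\em Klein's formula} \cite{Kle, Vir}.
A real line is a {\em solitary bitangent} of a real plane curve if it is tangent
to the curve at two non-real conjugate points. Suppose that the curve is smooth of degree $d$, and that its dual
has only nodes and ordinary cusps, as is the case for a general curve. Then
\begin{equation}
\label{eq:klein}
\# \{\hbox{real flexes}\} \,+\, 2 \cdot \# \{\hbox{solitary bitangents}\} \,\,=\,\, d(d-2).
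\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:hessian}]
Suppose that $H_f(p)$ is invertible and indefinite for all real $p \neq 0$.
Its signature is then constant. Replacing $f$ by $-f$ if necessary, we assume
that there is one positive eigenvalue and there are two negative eigenvalues.
By compactness of the unit sphere, this is an open condition on $f$. We may
therefore assume that (\ref{eq:klein}) applies to the curve $\{f = 0\}$.

The flexes of this curve are its intersections with $\{{\rm det}\, H_f = 0\}$, so none of them is real.
By (\ref{eq:klein}), there exists a solitary bitangent. Let $L \subset \RR^3$ be the corresponding
two-dimensional subspace. The restriction of $f$ to $L$ equals $\pm |p|^4$, where $|\cdot|$ is the norm of
some inner product on $L$. Differentiating twice, we find
$$ B(p,p') \,\,=\,\, \pm \bigl(\, 4 \,|p|^2 |p'|^2 \,+\, 8 \,\langle p,p' \rangle^2 \,\bigr)
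\qquad \hbox{for} \,\,\, p,p' \in L. $$
The sign cannot be positive, since $H_f(p)$ is not positive definite on any plane. Hence
\begin{equation}
\label{eq:negative}
B(p,p') \,<\, 0 \qquad \hbox{for all} \,\,\, p,p' \in L \setminus \{0\}.
\end{equation}

Let $\varphi : \PP^2_\RR \rightarrow \PP^2_\RR$ be the map that sends $p$ to the eigenline of $H_f(p)$ for
its positive eigenvalue. This eigenvalue is simple, so $\varphi$ is continuous. By construction,
$B(p,\varphi(p)) > 0$, where the sign does not depend on the choice of representatives.
In light of (\ref{eq:negative}), $\varphi$ maps the line $\PP(L)$ into
its complement, which is contractible. The line $\PP(L)$ generates the fundamental group
$\pi_1(\PP^2_\RR) = \mathbb{Z}/2$. Therefore $\varphi$ induces the zero map on that group.

On the other hand, the symmetry of $B$ gives $B(\varphi(p),p) > 0$.
Write $p = p_+ + p_-$, where $p_+$ lies in the line $\varphi(\varphi(p))$ and $p_-$ lies in its
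orthogonal complement. The matrix $H_f(\varphi(p))$ is negative definite on that complement, and
it is positive at $p$. This forces $p_+ \neq 0$. Thus
$$ (s,p) \,\mapsto\, p_+ + s\, p_- \qquad (0 \leq s \leq 1) $$
is a homotopy from $\varphi \circ \varphi$ to the identity of $\PP^2_\RR$.
So $\varphi$ is injective on the fundamental group. This is a contradiction.
\end{proof}

A form $f$ is {\em hyperbolic} if there is a real point $p$ with $f(p) \neq 0$ such that every real line through $p$
meets $\{f=0\}$ only in real points. The {\em catalecticant} of a quartic is the quadratic form
$g \mapsto g^2 \circ f$ on $T_2$. It is proved in \cite[\S 4.1]{BBO} that a hyperbolic quartic whose catalecticant
has signature $(5,1)$ has real rank at least $8$. The authors express their belief that such quartics
do not exist. This is correct.

\begin{corollary} \label{cor:hyperbolic}
No hyperbolic ternary quartic has a catalecticant of signature $(5,1)$.
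\end{corollary}

\begin{proof}
By Nuij's theorem \cite{Nui}, the set of hyperbolic quartics lies in the closure of its interior.
Having signature $(5,1)$ is an open condition. A single example would hence yield an open set of
quartics of real rank at least $8$, contrary to Theorem \ref{thm:quartic}.
\end{proof}

\section{Real Apolar Triangles}

We now turn to quintics, and we start with the upper bound.

\begin{theorem} \label{thm:quintic}
Every real ternary quintic has real border rank at most $9$.
\end{theorem}

Since $\dim T_3 = 10$ and $\dim S_2 = 6$, the cubics apolar to a quintic span a projective space of dimension
at least three. Products of three linear forms make up a variety of codimension three and degree $15$ in $\PP^9$.
The degree is odd, so one expects a real apolar cubic that splits into lines.
This reasoning allows two of the lines to be complex conjugate, and that would not suffice for us.
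The next lemma makes all factors real.

\begin{lemma} \label{lem:maxwell}
The kernel of every linear map $T_n \rightarrow \RR^{2n}$ contains a product of $n$ nonzero real linear forms.
\end{lemma}

The proof rests on Maxwell's representation of spherical harmonics by multipoles, in the form given by
Sylvester \cite{Syl}. Its topological meaning, that the $n$-th symmetric power of $\PP^2_\RR$ is
$\PP^{2n}_\RR$, is explained by Arnold \cite{Arn}. We include the short argument.
From now on we write
$$ q \,\,=\,\, u^2+v^2+w^2. $$

\begin{proof}[Proof of Lemma \ref{lem:maxwell}]
The conic $Q = \{q=0\} \subset \PP^2_\CC$ is smooth and has no real points. Each real line meets $Q$ in two
distinct conjugate points, and each such pair lies on a unique real line.
Let $g \in T_n$ be not divisible by $q$. It cuts out on $Q$ a divisor of degree $2n$ that is
invariant under conjugation. This divisor is a sum of $n$ conjugate pairs, in a unique way.
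Hence there is a product $g'$ of $n$ real linear forms, unique up to scaling, that cuts out
the same divisor. The function $g/g'$ on $Q$ is a nonzero constant, and that constant is real.
We conclude that every nonzero class in the quotient space
$T_n / q T_{n-2} \simeq \RR^{2n+1}$ contains exactly one product of $n$ real linear forms.

Fix norms on $T_n$ and on this quotient. Let $X \subset T_n$ be the set of products of $n$ real linear forms
that have norm one. This set is compact, it satisfies $X = -X$, and none of its elements is divisible by $q$.
Reducing modulo $q$ and normalizing, we obtain an odd continuous map from $X$ to the sphere $\mathbb{S}^{2n}$.
By the previous paragraph, this map is bijective, so it is a homeomorphism. We compose its inverse
with the given linear map. The result is an odd continuous map $\mathbb{S}^{2n} \rightarrow \RR^{2n}$.
It has a zero, by the Borsuk--Ulam Theorem.
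\end{proof}

The number $2n$ is optimal: the subspace $qT_{n-2}$ has codimension $2n+1$ and contains no such product.
For quintics we have exactly the number of conditions that the lemma allows.

\begin{proof}[Proof of Theorem \ref{thm:quintic}]
Let $f \in S_5$. We apply Lemma \ref{lem:maxwell} to the map $T_3 \rightarrow S_2 \simeq \RR^6$, $g \mapsto g \circ f$.
This gives three nonzero real linear forms whose product is apolar to $f$.

For a dense set of quintics $f$, the three factors must be linearly independent. To see this, note that
triples of concurrent lines depend on five parameters. For each nonzero cubic $g$, the map
$S_5 \rightarrow S_2$, $f \mapsto g \circ f$ is surjective, being dual to multiplication by $g$.
Its kernel has dimension $15$. So the quintics that are apolar to a product of three dependent
linear forms lie in a semialgebraic set of dimension at most $20$, whereas $\dim S_5 = 21$.

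After a perturbation and a real change of coordinates, we may thus assume $uvw \circ f = 0$.
Then no monomial in $f$ is divisible by $xyz$, and we can write
$$ f \,\,=\,\, x^4 m_1 + y^4 m_2 + z^4 m_3 \,+\, x^2y^2(a_1 x + b_1 y) \,+\, y^2z^2 (a_2 y + b_2 z)
\,+\, z^2x^2(a_3 z + b_3 x), $$
where $m_1,m_2,m_3 \in S_1$. After another perturbation, all $a_i$ and $b_i$ are nonzero. The difference
$$ f \,-\, \frac{(a_1x+b_1y)^5}{10\, a_1^2b_1^2} \,-\, \frac{(a_2y+b_2z)^5}{10\, a_2^2b_2^2}
\,-\, \frac{(a_3z+b_3x)^5}{10\, a_3^2b_3^2} $$
has the form $x^4 m_1' + y^4 m_2' + z^4 m_3'$. By (\ref{eq:tangent}), it lies in $\Sigma_{5,6}$.
Therefore $f \in \Sigma_{5,9}$.
\end{proof}

\section{Quintics of Rank Nine}

It remains to show that eight summands do not suffice. We perturb the zonal harmonic
$$ f_0 \,\,=\,\, 8z^5 \,-\, 40 z^3 (x^2+y^2) \,+\, 15 z (x^2+y^2)^2 , $$
which satisfies $q \circ f_0 = 0$.

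\begin{theorem} \label{thm:nine}
For all sufficiently small real numbers $t \neq 0$, the quintic
$$ f_t \,\,=\,\, f_0 \,+\, t\, z^2 (x^3 - 3xy^2) $$
has real border rank $9$.
\end{theorem}

The obstruction comes from pencils of apolar cubics. We call a two-dimensional subspace of $T_3$
a {\em totally real pencil} if its base locus in $\PP^2_\CC$ consists of nine distinct real points.
Let $\mathcal{P}$ be the Euclidean closure of the set of totally real pencils in the real Grassmannian
${\rm Gr}(2,T_3)$. This is a compact set.

\begin{lemma} \label{lem:pencil}
Every quintic in $\Sigma_{5,8}$ is apolar to some pencil in $\mathcal{P}$.
\end{lemma}

\begin{proof}
A quintic $f \in \Sigma_{5,8}$ is a limit of sums (\ref{eq:waring}) with $r=8$. By moving the $\ell_i$ slightly,
we may assume that they are eight general real points in each of these sums. The cubics through
eight general points form a pencil with nine distinct base points. This pencil is real, so its ninth
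base point is real as well. By (\ref{eq:apolar}), each approximating sum is apolar to a totally real pencil.
A subsequence of these pencils converges in $\mathcal{P}$, and the limit is apolar to $f$.
\end{proof}

We will confront this with the following four-dimensional space of cubics:
$$ \Lambda \,\,=\,\, q\, T_1 \,\oplus\, \RR h, \qquad \hbox{where} \quad h \,=\, 3u^2v - v^3. $$

\begin{lemma} \label{lem:nopencil}
No pencil in $\mathcal{P}$ is contained in $\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $P \subset \Lambda$ is the limit of totally real pencils $P_j$. We choose bases of the $P_j$
that converge to a basis of $P$, and we distinguish two cases.

\smallskip

{\bf Case 1.} The pencil $P$ is spanned by $qa$ and $qb$, where $a,b \in T_1$ are independent.
Its only real base point is $\{a=b=0\}$. The two cubics meet transversally at that point.
Hence it has an open neighborhood $U$ in $\PP^2_\RR$ that contains at most one base point of $P_j$ for large $j$.
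The compact set $\PP^2_\RR \setminus U$ contains no base point of $P$, and therefore none of $P_j$ for large $j$.
So $P_j$ cannot have nine real base points.

\smallskip

{\bf Case 2.} The pencil $P$ is not contained in $qT_1$. Then it is spanned by $qa$ and $h+qb$, where
$a,b \in T_1$ and $a \neq 0$. The cubic $h = v (\sqrt{3}\, u - v)(\sqrt{3}\,u+v)$ consists of three distinct real lines
through a point that is not on the conic $Q$. It meets $Q$ in six distinct non-real points.
At most two of these lie on the line $\{a=0\}$. Let $\xi$ be one of the others.
Near $\xi$, the base locus of $P$ is defined by $q = h = 0$, so $\xi$ is an isolated base point.
An isolated common zero of two holomorphic functions in two variables persists under small perturbations.
Hence $P_j$ has a non-real base point near $\xi$ for large $j$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nine}]
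We first determine the cubics that are apolar to $f_0$. Applying the five operators
$\,w^3,\, uw^2,\, vw^2,\, uvw,\, (u^2-v^2)w\,$ to $f_0$ gives the linearly independent quadrics
$$ 240(2z^2-x^2-y^2), \quad -480\,xz, \quad -480\,yz, \quad 120\,xy, \quad 120(x^2-y^2). $$
So the space $K = \{g \in T_3 : g \circ f_0 = 0\}$ has dimension at most five.
It contains $qT_1$. The operator $(u+\sqrt{-1}\cdot v)^3$ annihilates $(x^2+y^2)^k$ for $k \leq 2$,
and hence it annihilates $f_0$. Its imaginary part is $h$, and its real part is $h' = u^3-3uv^2$.
No nonzero linear combination of $h$ and $h'$ is divisible by $q$. This shows that
$K = \Lambda \oplus \RR h'$.

Set $e = x^3-3xy^2$. We have $q \circ e = 0$, and therefore $q \circ f_t = 2t\,e$.
If a cubic $g$ is apolar to $f_t$ and $t \neq 0$, then
\begin{equation}
\label{eq:extra}
g \circ e \,\,=\,\, \frac{1}{2t} \cdot q \circ (g \circ f_t) \,\,=\,\, 0.
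\end{equation}
The linear functional $g \mapsto g \circ e$ vanishes on $qT_1$ and on $h$, while $h' \circ e = 24$.
Its kernel on $K$ is thus equal to $\Lambda$.

Suppose now that $f_{t_j} \in \Sigma_{5,8}$ for a sequence of nonzero real numbers $t_j \rightarrow 0$.
By Lemma~\ref{lem:pencil}, each $f_{t_j}$ is apolar to a pencil $P_j \in \mathcal{P}$. After passing to a subsequence,
these pencils converge to some $P \in \mathcal{P}$. The limit $P$ is apolar to $f_0$, so it lies in $K$.
All cubics in the $P_j$ satisfy (\ref{eq:extra}), and so do those in $P$. We conclude that $P \subset \Lambda$.
This contradicts Lemma~\ref{lem:nopencil}. Hence $f_t \notin \Sigma_{5,8}$ for all small $t \neq 0$.
Finally, $f_t \in \Sigma_{5,9}$ by Theorem \ref{thm:quintic}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. In particular, for small $t \neq 0$, a general
quintic that is sufficiently close to $f_t$ has complex rank $7$ and real rank $9$.

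\begin{remark} \rm
Our results concern typical ranks only. Special forms can have a real rank that exceeds their real border rank,
and we do not determine the maximal real rank of quartics or quintics. The value of $\tau(d)$
for $d \geq 6$ is also not settled here. In any degree $d$, Lemma \ref{lem:maxwell} produces an apolar arrangement of
$n$ real lines as soon as $\binom{d-n+2}{2} \leq 2n$. For sextics this gives four lines, and
it would be interesting to know how few real summands can be placed along them.
\end{remark}

\end{document}
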